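\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{remarks}{Remarks}

\newcommand{\Geom}{\mathbf{Geom}}
\newcommand{\Cart}{\mathbf{Cart}}
\newcommand{\Set}{\mathbf{Set}}
\newcommand{\Sh}{\mathbf{Sh}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Fib}{\mathrm{Fib}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\CT}{\mathcal{C}_{\mathbb{T}}}
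\newcommand{\JT}{J_{\mathbb{T}}}
\newcommand{\Jant}{J^{\mathrm{ant}}_{M}}

\title{The over-topos at a model through its generic homomorphism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Caramello and Osmond attach a site of generalized elements to a model $M$ of a geometric theory in a Grothendieck topos, and prove that its topos of sheaves classifies the homomorphisms into inverse images of $M$. We give a short proof of this theorem, over an arbitrary base topos, which needs neither stacks nor a change of site. By the definition of the arrows of the site, its representable presheaves are the fibres of one tautological map. Moreover, a homomorphism is determined by its fibres. These two observations reduce the statement to Diaconescu's theorem. The same argument exhibits the over-topos as a comma topos, totally connected over its base.
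\end{abstract}

\section*{Notation}

We adopt the following conventions.

\begin{itemize}
\item A \emph{topos} is a Grothendieck topos. A category is \emph{cartesian} if it has finite limits, and a functor is cartesian if it preserves them. A functor from a site $(\cD,K)$ to a topos $\cG$ is \emph{continuous} if it sends covering sieves to epimorphic families, and $\Cart_K(\cD,\cG)$ is the category of cartesian continuous functors. We write $(-)^\sharp$ for sheafification and $l:\cD\to\Sh(\cD,K)$ for the functor $x\mapsto\Hom(-,x)^\sharp$.

\item An arrow $g\to g'$ in the category $\Geom[\cG,\cE]$ of geometric morphisms is a natural transformation $g^*\to g'^*$. For $\cE$-toposes $g:\cG\to\cE$ and $u:\mathcal F\to\cE$, an object of $\Geom_\cE[g,u]$ is a morphism $h:\cG\to\mathcal F$ with an isomorphism $\varphi:h^*u^*\to g^*$. An arrow $(h,\varphi)\to(h',\varphi')$ is a $\gamma:h^*\to h'^*$ with $\varphi'\circ\gamma u^*=\varphi$.

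\item $\TT$ is a geometric theory and $(\CT,\JT)$ is its syntactic site. This site is cartesian and subcanonical, and we replace it by an equivalent small one. The letters $d,e$ stand for formulas-in-context, and $\Set[\TT]=\Sh(\CT,\JT)$. As usual \cite[D1.4, D3.1]{elephant}, we identify the category $\TT[\cG]$ of models in $\cG$ with $\Cart_{\JT}(\CT,\cG)$. Thus $Nd$ is the interpretation of $d$ in $N$, and homomorphisms are natural transformations.

\item $M$ is a $\TT$-model in a topos $\cE$, and $(\cC,J)$ is a small cartesian subcanonical site of definition for $\cE$. We regard $\cC$ as a full subcategory of $\cE$, closed under finite limits. A sieve in $\cC$ is then $J$-covering exactly when it is epimorphic in $\cE$, and every object $X$ of $\cE$ is the colimit of the $c\to X$ with $c\in\cC$.
\end{itemize}

\section*{Introduction}

This note concerns the main theorem of \cite{CO}. Caramello and Osmond endow the category $\cA$ of generalized elements $c\to Md$, where $c\in\cC$, with the \emph{antecedent topology} $\Jant$. They prove \cite[Theorem 3.5]{CO} that the resulting \emph{over-topos} $u_M:\cE[M]=\Sh(\cA,\Jant)\to\cE$ satisfies
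\[ \Geom_\cE[g,u_M]\simeq\TT[\cG]/g^*M, \]
naturally in the $\cE$-topos $g:\cG\to\cE$. Their proof passes through Giraud's theorem on the classifying topos of a cartesian stack \cite{giraud}. It builds a functor $N$ out of a geometric morphism by colimits, verifies that $N$ is a model, and then gives a construction in the other direction. The check that the two are quasi-inverse is left to the reader.

A second route is available in the literature on Deligne's oriented products. Illusie \cite[Th\'eor\`eme 1.4]{illusie} proves their universal property using a site of diagrams $U\to V\leftarrow W$ with three kinds of covers. Abbes and Gros \cite[\S4]{AG} show that, when one of the two given morphisms is an identity, this site has the same sheaves as a smaller \emph{covanishing} site of arrows. The covanishing site has the shape of $\cA$, but it requires $M$ to take its values in $\cC$. To deduce the theorem in this way one must therefore enlarge $\cC$, compare the sites of Deligne and of Abbes--Gros, and return to $\cA$ by the comparison lemma.

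We work directly on $\cA$. Let $\cH(\cG)$ be the category of triples $(g,N,f)$, where $g:\cG\to\cE$ is a geometric morphism and $f:N\to g^*M$ is a homomorphism. We consider two functors
\[ \Geom[\cG,\cE[M]]\xrightarrow{\ \Phi\ }\cH(\cG)\xrightarrow{\ \Fib\ }\Cart_{\Jant}(\cA,\cG). \]
The first takes inverse images of a generic homomorphism, and the second takes fibres. Their composite is Diaconescu's equivalence, and $\Fib$ is full and faithful. Hence both are equivalences. In particular, we never have to prove that a functor defined by colimits is a model, or to construct and compare quasi-inverses.

The site, the fibre functor and the recovery of a model as the colimit of its fibres are taken from \cite{CO}. The idea of expressing each object of a site as a fibre product of objects coming from two toposes belongs to the construction of oriented products \cite{illusie,AG}. Our contribution is to notice that on $\cA$ this expression already holds for presheaves, by the definition of an arrow, and to combine it with the two-out-of-three argument above. We use no result of these papers. Besides the conventions above, the proof rests on three textbook facts.

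\begin{enumerate}
\item[(F1)] \emph{Diaconescu's theorem} \cite[Corollary VII.9.4]{MM}. For a small cartesian site $(\cD,K)$ and a topos $\cG$, the functor $h\mapsto h^*l$ is an equivalence $\Geom[\cG,\Sh(\cD,K)]\to\Cart_K(\cD,\cG)$.

\item[(F2)] A functor $p:(\cD',K')\to(\cD,K)$ between small sites is a \emph{comorphism} if, for every covering sieve $S$ on an object $px$, some covering sieve on $x$ is sent into $S$. A comorphism induces a geometric morphism $\Sh(\cD',K')\to\Sh(\cD,K)$ with inverse image $F\mapsto(F\circ p)^\sharp$ \cite[Theorem VII.10.5]{MM}.

\item[(F3)] In a topos, colimits and epimorphic families are stable under pullback. Hence the sieves which a cartesian functor from a cartesian category to a topos sends to epimorphic families form a topology, and its continuity can be tested on generating families.
\end{enumerate}

In section \ref{sec:site} we recall the site, and in section \ref{sec:fibres} we study the functor $\Fib$. In section \ref{sec:main} we construct the generic homomorphism and prove the theorem. In section \ref{sec:comma} we read off the bicategorical properties of the over-topos.

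\section{The antecedent site of a $\TT$-model}\label{sec:site}

For a model in $\Set$, an element $a\in Md$ is covered by its antecedents along a $\JT$-cover $(\theta_i:d_i\to d)_i$, that is, by the elements of the fibres $(M\theta_i)^{-1}(a)$. In a general topos these fibres have to be covered by generalized elements instead.

Let $\cA^+$ be the comma category $(1_\cE\downarrow M)$. Its objects are the triples $(X,d,a)$ with $a:X\to Md$ in $\cE$. An arrow $(X',d',a')\to(X,d,a)$ is a pair $(v:X'\to X,\ \theta:d'\to d)$ such that
\begin{equation}\label{eq:arrow}
a\circ v=M\theta\circ a'.
\end{equation}
Let $\cA$ be the small full subcategory of the triples with $X\in\cC$; it is denoted $\int\mathbb M$ in \cite{CO}. Since $M$ is cartesian, both categories have finite limits, computed componentwise. We write $p:\cA\to\cC$ and $q:\cA\to\CT$ for the projections.

There are two basic types of families with codomain $(X,d,a)$.
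\begin{enumerate}
\item[(I)] A $\JT$-covering family $(\theta_i:d_i\to d)_i$ gives the family $(X_i,d_i,a_i)\to(X,d,a)$, where $X_i=X\times_{Md}Md_i$ and $a_i$ is the second projection.
\item[(II)] An epimorphic family $(v_j:X_j\to X)_j$ gives the family $(v_j,1_d):(X_j,d,av_j)\to(X,d,a)$.
\end{enumerate}

\begin{definition}[{\cite[Definition 3.2]{CO}}]\label{def:ant}
An \emph{antecedent family} on an object $x$ of $\cA$ is the multicomposite of a family of type (I) on $x$ with, on each $(X_i,d_i,a_i)$, a family of type (II) whose domains lie in $\cA$. The \emph{antecedent topology} $\Jant$ is the topology on $\cA$ generated by these families.
\end{definition}

In \cite{CO} this topology is also described as the one induced by a topology on $\cA^+$. We check in Proposition \ref{prop:lifted} that the two descriptions agree.

\begin{lemma}\label{lem:comorphisms}
The projections $p$ and $q$ are comorphisms from $(\cA,\Jant)$ to $(\cC,J)$ and to $(\CT,\JT)$.
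\end{lemma}

\begin{proof}
Let $x=(c,d,a)$. A $J$-covering sieve on $c$, together with the trivial cover of $d$, defines an antecedent family on $x$ which $p$ sends into that sieve. Given a $\JT$-covering sieve $(\theta_i)_i$ on $d$, cover each $X_i$ by objects of $\cC$. This gives an antecedent family on $x$ which $q$ sends into that sieve.
\end{proof}

\begin{definition}[{\cite[Definition 3.4]{CO}}]
The \emph{$\TT$-over-topos at $M$} is $\cE[M]=\Sh(\cA,\Jant)$, with the morphism $u=u_M:\cE[M]\to\cE$ induced by the comorphism $p$.
\end{definition}

\section{The fibres of a homomorphism}\label{sec:fibres}

Fix a topos $\cG$. Recall that an object of $\cH(\cG)$ is a triple $\xi=(g,N,f)$, with $g:\cG\to\cE$ a geometric morphism, $N$ a $\TT$-model in $\cG$, and $f:N\to g^*M$ a homomorphism. An arrow $\xi\to\xi'$ is a pair $(\alpha:g^*\to g'^*,\ \beta:N\to N')$ of natural transformations such that $f'\circ\beta=\alpha M\circ f$.

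\begin{definition}
The \emph{fibre} of $\xi$ at an object $x=(X,d,a)$ of $\cA^+$ is the pullback
\[
\begin{tikzcd}
H_\xi(x) \arrow[r, "t_x"] \arrow[d, "s_x"'] \arrow[rd, phantom, very near start, "\lrcorner"] & Nd \arrow[d, "f_d"] \\
g^*X \arrow[r, "g^*a"'] & g^*Md
\end{tikzcd}
\]
It is functorial in $x$ and in $\xi$, and the projections $s$ and $t$ are natural in both.
\end{definition}

\begin{lemma}\label{lem:continuous}
The functor $H_\xi:\cA^+\to\cG$ is cartesian and sends the families of types \textup{(I)} and \textup{(II)} to epimorphic families. Hence its restriction to $\cA$ is cartesian and $\Jant$-continuous.
\end{lemma}

\begin{proof}
The functors sending $(X,d,a)$ to $g^*X$, to $g^*Md$ and to $Nd$ are cartesian, and so is their pullback $H_\xi$. For families of types (I) and (II) on $x=(X,d,a)$, pasting of pullbacks gives isomorphisms over $H_\xi(x)$
\begin{align*}
H_\xi(X_i,d_i,a_i)&\cong g^*X\times_{g^*Md}Nd_i\cong H_\xi(x)\times_{Nd}Nd_i,\\
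H_\xi(X_j,d,av_j)&\cong g^*X_j\times_{g^*X}H_\xi(x).
\end{align*}
So the images of the two families are pullbacks of the epimorphic families $(N\theta_i)_i$ and $(g^*v_j)_j$. Epimorphic families are closed under multicomposition, so the last assertion follows from (F3).
\end{proof}

Restricting $H_\xi$ to $\cA$ thus defines a functor $\Fib:\cH(\cG)\to\Cart_{\Jant}(\cA,\cG)$.

\begin{lemma}\label{lem:ff}
The functor $\Fib$ is full and faithful.
\end{lemma}

\begin{proof}
Put $H=\Fib(\xi)$ and $H'=\Fib(\xi')$, and let $\tau:H\to H'$ be a natural transformation. We must find exactly one arrow $(\alpha,\beta):\xi\to\xi'$ such that, for every $x=(c,d,a)$ in $\cA$,
\[ s'_x\tau_x=\alpha_c\,s_x\qquad\text{and}\qquad t'_x\tau_x=\beta_d\,t_x. \]

Let $\bar c=(c,\top,!)$, where $\top$ is the terminal object of $\CT$. As $N\top$ and $g^*M\top$ are terminal, $s_{\bar c}$ is invertible. So the first equation at the objects $\bar c$ defines a natural transformation $g^*|_\cC\to g'^*|_\cC$, which extends to a unique $\alpha:g^*\to g'^*$ by (F1). The first equation at any $x$ follows by naturality along $(1_c,!):x\to\bar c$.

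Now fix $d$, and let $a:c\to Md$ range over $(\cC\downarrow Md)$. The arrows $g^*a$ form a colimit cocone on $g^*Md$. By (F3), their pullbacks $t_x$ form a colimit cocone on $Nd$. The arrows $t'_x\tau_x$ form a cocone under the same diagram, so the second equation defines a unique $\beta_d:Nd\to N'd$.

It remains to see that $\beta$ is natural and that $f'\circ\beta=\alpha M\circ f$. Both can be checked after composing with the jointly epimorphic $t_x$. Given $\theta:d\to e$, put $z=(c,e,M\theta\circ a)$ and $r=(1_c,\theta):x\to z$. Then
\begin{gather*}
N'\theta\,\beta_d\,t_x=t'_z\,H'(r)\,\tau_x=t'_z\,\tau_z\,H(r)=\beta_e\,N\theta\,t_x,\\
f'_d\,\beta_d\,t_x=g'^*a\;s'_x\tau_x=g'^*a\;\alpha_c\,s_x=\alpha_{Md}\;g^*a\;s_x=\alpha_{Md}\,f_d\,t_x,
\end{gather*}
as required.
\end{proof}

\section{The universal property of the $\TT$-over-topos}\label{sec:main}

For $X\in\cE$ and $d\in\CT$, consider the presheaves on $\cA$
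\[ P_X=\Hom_\cE(p-,X),\qquad Q_d=\Hom_{\CT}(q-,d). \]
There is a tautological map $\kappa_d:Q_d\to P_{Md}$, natural in $d$. Its component at $(c',d',a')$ sends $\theta:d'\to d$ to $M\theta\circ a'$; this is natural in $(c',d',a')$ by \eqref{eq:arrow}.

By (F2) we have $P_X^\sharp=u^*X$. Likewise $Q_d^\sharp=w^*\Hom(-,d)$, where $w:\cE[M]\to\Set[\TT]$ is induced by the comorphism $q$. So $U:d\mapsto Q_d^\sharp$ is the inverse image under $w$ of the universal model, and is therefore a $\TT$-model. We call
\[ \lambda=\kappa^\sharp:U\longrightarrow u^*M \]
the \emph{generic homomorphism}.

\begin{lemma}\label{lem:generic}
The canonical functor $l:\cA\to\cE[M]$ is isomorphic to $\Fib(u,U,\lambda)$.
\end{lemma}

\begin{proof}
By \eqref{eq:arrow}, an arrow into $x=(c,d,a)$ is a pair $(v,\theta)$ with $a\circ v=\kappa_d(\theta)$. In other words,
\[ \Hom_\cA(-,x)=P_c\times_{P_{Md}}Q_d, \]
naturally in $x$. Sheafification preserves this pullback.
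\end{proof}

\begin{theorem}\label{thm:main}
Let $M$ be a model of a geometric theory $\TT$ in a topos $\cE$.
\begin{enumerate}
\item[(i)] For every topos $\cG$, the functor
\[ \Phi:\Geom[\cG,\cE[M]]\longrightarrow\cH(\cG),\qquad h\longmapsto(uh,\,h^*U,\,h^*\lambda), \]
is an equivalence.
\item[(ii)] For every $\cE$-topos $g:\cG\to\cE$, the functor
\[ \Geom_\cE[g,u_M]\longrightarrow\TT[\cG]/g^*M,\qquad (h,\varphi)\longmapsto\varphi M\circ h^*\lambda, \]
is an equivalence, natural in $g$.
\end{enumerate}
Both functors act on an arrow $\gamma:h^*\to h'^*$ by whiskering.
\end{theorem}

\begin{proof}
(i) Since $h^*$ preserves pullbacks, Lemma \ref{lem:generic} gives isomorphisms
\[ \Fib(\Phi h)\cong h^*\circ\Fib(u,U,\lambda)\cong h^*l, \]
natural in $h$. By (F1), $\Fib\circ\Phi$ is an equivalence. So $\Fib$ is essentially surjective, and it is an equivalence by Lemma \ref{lem:ff}. Hence $\Phi$ is an equivalence too.

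(ii) By (i), the arrows $(h,\varphi)\to(h',\varphi')$ correspond bijectively to the arrows $(\alpha,\beta):\Phi h\to\Phi h'$ with $\alpha=\varphi'^{-1}\varphi$. These are exactly the homomorphisms $\beta:h^*U\to h'^*U$ over $g^*M$, so our functor is full and faithful. Given $f:N\to g^*M$, part (i) provides $h$ and an isomorphism $(\alpha,\beta):\Phi h\to(g,N,f)$. Then $\beta$ is an isomorphism from the image of $(h,\alpha)$ to $f$, so our functor is essentially surjective.

Finally, let $(k,\psi)$ be a morphism of $\cE$-toposes from $g'$ to $g$, and let $f$ be the image of $(h,\varphi)$. The composite $(hk,\psi\circ k^*\varphi)$ is sent to $\psi M\circ k^*f$, which is the base change of $f$. The same holds for arrows, and this proves naturality.
\end{proof}

We now compare the two descriptions of the topology. Let $L$ be the topology on $\cA^+$ generated by the families of types (I) and (II). These are the cartesian lifts of covers along the projections to $\CT$ and to $\cE$, so $L$ is the \emph{lifted topology} of \cite[Definition 2.3]{CO}. The full subcategory $\cA$ is $L$-dense, by (II). It therefore carries an induced topology, in which a sieve covers when it generates an $L$-covering sieve of $\cA^+$.

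\begin{proposition}\label{prop:lifted}
The topology induced by $L$ on $\cA$ is $\Jant$.
\end{proposition}

\begin{proof}
Antecedent families are multicomposites of $L$-covering families, so the induced topology contains $\Jant$. Conversely, let $S$ be a sieve in $\cA$ which generates an $L$-covering sieve. The functor $H_{(u,U,\lambda)}$ is $L$-continuous by Lemma \ref{lem:continuous} and (F3), and it restricts to $l$ by Lemma \ref{lem:generic}. So $l$ sends $S$ to an epimorphic family, which is equivalent to $S$ being $\Jant$-covering \cite[Corollary III.7.7]{MM}.
\end{proof}

\begin{remarks}\leavevmode
\begin{enumerate}
\item[(a)] The set-based case needs no separate proof. For $\cE=\Set$ and $\cC=\{1\}$, the category $\cA$ is the category of elements of $M$, and an antecedent family lists all the antecedents of an element along a cover. Theorem \ref{thm:main}(ii) is then the equivalence displayed in \cite[Theorem 1.6(iii)]{CO}.

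\item[(b)] The antecedent families are called a basis in \cite{CO}. This has to be understood as a generating system, since a covering sieve need not contain one of them. For example, let $\TT$ be the propositional theory presented by the frame of open subsets of $\mathbb R$, let $\cC$ be this frame, and let $M$ be the universal model. Then $\cA$ is the poset of pairs $(V,W)$ of open sets with $V\subseteq W$. An antecedent family on $(V,W)$ has the form $(V_{ij},W_i)$, with $\bigcup_iW_i=W$ and $\bigcup_jV_{ij}=V\cap W_i$.

Put $V=(0,\infty)$ and $V_n=(1/n,\infty)$. The pairs $(V_n,\mathbb R)$ cover $(V,\mathbb R)$, and each of them is covered by $(V_n,V)$ and $(\emptyset,(-\infty,1/n))$. So these last pairs generate a covering sieve on $(V,\mathbb R)$. In any antecedent family on $(V,\mathbb R)$, some $W_i$ contains $0$. This $W_i$ meets $V$, so some $V_{ij}$ is nonempty, and $(V_{ij},W_i)$ lies outside the sieve. The proof above is unaffected, since it uses the families only as generators.
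\end{enumerate}
\end{remarks}

\section{The $\TT$-over-topos as a comma topos}\label{sec:comma}

Because $g$ is allowed to vary in Theorem \ref{thm:main}(i), the description of the over-topos given in \cite[section 4]{CO} follows directly. Let $f_M:\cE\to\Set[\TT]$ classify $M$. Recall that a geometric morphism is \emph{totally connected} if its inverse image has a cartesian left adjoint \cite[Theorem C3.6.16]{elephant}.

\begin{corollary}
The morphisms $w$ and $u$, with the $2$-cell $w\to f_Mu$ corresponding to $\lambda$, exhibit $\cE[M]$ as the bicomma object $(1_{\Set[\TT]}\downarrow f_M)$ in the bicategory of toposes. Moreover, $u$ is totally connected.
\end{corollary}

\begin{proof}
Under the equivalence $\TT[\cG]\simeq\Geom[\cG,\Set[\TT]]$, the category $\cH(\cG)$ becomes the comma category of the identity functor of $\Geom[\cG,\Set[\TT]]$ over the functor $g\mapsto f_Mg$. So the first assertion restates Theorem \ref{thm:main}(i).

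For the second, choose $\sigma:\cE\to\cE[M]$ with $\Phi\sigma\cong(1_\cE,M,1_M)$. Then $\Phi(\sigma g)\cong(g,g^*M,1)$ for every $g:\cG\to\cE$. In an arrow $(\alpha,\beta)$ of $\cH(\cG)$ with codomain $(g,g^*M,1)$, the component $\alpha$ is arbitrary and determines $\beta$. This gives bijections $\Hom(h,\sigma g)\cong\Hom(uh,g)$, natural in $h$, $g$ and $\cG$. Hence $u$ is left adjoint to $\sigma$ in the bicategory of toposes. On inverse images, this says that the cartesian functor $\sigma^*$ is left adjoint to $u^*$.
\end{proof}

\end{document}
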